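\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{claim}{Claim}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\cost}{cost}
\newcommand{\MC}{\textsc{Max Coverage}}
\newcommand{\WC}{\textsc{Weighted $c$-Coverage}}
\newcommand{\PD}{\textsc{Partial $r$-Domination}}
\newcommand{\SD}{\textsc{Soft $(r,c)$-Domination}}
\newcommand{\collapse}{$\mathsf{NP}\subseteq\mathsf{coNP/poly}$}
\newcommand{\problem}[3]{\begin{center}\fbox{\begin{minipage}{.94\textwidth}
  #1 parametrised by $k$\\[3pt]
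  \begin{tabular}{@{}p{1.5cm}p{.81\textwidth}@{}}
  \emph{Input:} & #2\\ \emph{Problem:} & #3
  \end{tabular}\end{minipage}}\end{center}}

\title{A kernelization dichotomy for coverage and partial domination problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
  We classify the hereditary classes of hypergraphs on which \MC{} has a
  polynomial kernel, when each vertex may take part in a bounded number of
  constraint systems. There is a single obstruction, which we call a
  \emph{trellis}. If trellises have bounded length, then a polynomial kernel
  exists, even with arbitrary weights and bounded demands. Otherwise the
  unweighted problem has no polynomial compression unless \collapse. The
  kernel does not rely on sparsity and applies, for instance, to unions of
  boundedly many laminar families.

  For every fixed radius~$r$ we further determine the subgraph-closed graph
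  classes on which \PD{} has a polynomial compression. Under the same
  assumption, they are precisely the classes that exclude some biclique whose
  edges are replaced by paths of length at most~$2r$.
\end{abstract}

\noindent
The kernelization of \textsc{Dominating Set} has advanced one graph class at a
time, from planar graphs~\cite{AFN} to bounded expansion~\cite{Drange} and
nowhere dense classes~\cite{Eickmeyer}, and then one problem at a
time~\cite{PS,ER,AKK}. Einarson and Reidl~\cite{ER} isolated the common
exchange argument in their \emph{water lilies}. They applied it to problems
that bound the number of solution vertices in every $r$-neighbourhood from
above or below, and they suggested that such kernels might have a general
formulation. All of these results give sufficient conditions, phrased in terms
of a sparse host graph. Here we allow constraints to be violated at a price,
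drop the host graph, and ask for a condition that is also necessary: which
property of a system of constraints is responsible for a polynomial kernel?

\paragraph{A selection of problems.}
We view the constraints as edges of a hypergraph. The basic problem is the
following; it is often stated in dual form, where one selects $k$ sets to cover
many elements.

\problem{\MC}{A hypergraph $H=(V,E)$ and integers $k,T$.}
{Is there a set $X\subseteq V$ of size $k$ that meets at least $T$ edges?}

\noindent
If the edges are the balls $N^r[v]$ of a graph~$G$, the question is whether
$|N^r[X]|\geq T$ for some set of $k$ vertices. This is \PD. Our algorithm
handles a more general problem, in which $c$ is a constant.

\problem{\WC}{A hypergraph $H=(V,E)$, profits $u\colon V\to\Z$, weights
$w\colon E\to\N$, demands $d\colon E\to\{1,\ldots,c\}$ and integers $k,T$.
Numbers are given in binary.}
{Is there a set $X\subseteq V$ of size $k$ with
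\[ f(X):=\sum_{v\in X}u(v)+\sum_{e\in E}w(e)\min\{|X\cap e|,d(e)\}\;\geq\; T\,? \]}

\noindent
Since edges may be repeated and profits may be negative, this captures every
objective $\sum_e g_e(|X\cap e|)$ in which each $g_e$ is concave, and affine
from $c$ onwards. In particular it captures packing constraints as well as
covering constraints, as in the following weighted relaxation of the
\textsc{$(r,[\lambda,\mu])$-Domination} problem of~\cite{ER}.

\problem{\SD}{A graph $G$, integers $k,T$, and for every vertex~$v$ a profit
$u(v)\in\Z$, bounds $\lambda_v\in\{0,\ldots,c\}$ and
$\mu_v\in\{0,\ldots,c,\infty\}$, and prices $\pi^-_v,\pi^+_v\in\N$.}
{Is there a set $X$ of $k$ vertices whose profit minus penalty is at least~$T$?
Vertex $v$ charges $\pi^-_v$ for each unit by which $|N^r[v]\cap X|$ is below
$\lambda_v$, and $\pi_v^+$ for each unit by which it is above~$\mu_v$.}

\paragraph{Trellises and overlays.}
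The obstruction that governs these problems is easy to state.

\begin{definition}[Trellis]
  A \emph{trellis} of length~$n$ in a hypergraph is a sequence of vertex pairs
  $(a_1,y_1),\ldots,(a_n,y_n)$ such that for all $i<j$ some edge $e_{ij}$
  satisfies
  \[
    a_i,\,y_j\in e_{ij}\qquad\text{and}\qquad a_j,\,y_i\notin e_{ij}.
  \]
  The \emph{trellis number} $\tau(H)$ is the length of a longest trellis in~$H$.
\end{definition}

\noindent
The edge $e_{ij}$ meets both $\{a_i,y_i\}$ and $\{a_j,y_j\}$, but only one of
the crossed pairs $\{a_i,y_j\}$ and $\{a_j,y_i\}$. It therefore rewards
solutions for keeping partners together.

Long trellises do not make a class hard on their own. Intervals on a line
contain them (order the points $a_n<\dots<a_1<y_n<\dots<y_1$), yet dynamic
programming solves \MC{} for intervals. This tractability is lost as soon as a
few further constraints per vertex are added. As is customary for constraint
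satisfaction problems, we therefore classify classes together with the
instances that can be assembled from them.

\begin{definition}[Overlay]
  A hypergraph is a \emph{$\Delta$-overlay} of a class $\HH$ if its edges can be
  partitioned into \emph{blocks} such that
  \begin{itemize}
    \item every block, taken as a hypergraph on the union of its edges, belongs
          to $\HH$ or consists of copies of one edge, and
    \item every vertex lies in at most $\Delta$ blocks.
  \end{itemize}
\end{definition}

\paragraph{Kernelization of coverage problems.}
Partial covering is harder than covering: \textsc{Partial Dominating Set} is
$\mathsf{W[1]}$-hard on degenerate graphs~\cite{GV}. It is fixed-parameter
tractable on nowhere dense classes~\cite{DMR} and, given a contraction sequence,
on classes of bounded twin-width~\cite{BMR}. The question of kernels for partial
covering in sparse graphs goes back to Amini, Fomin and Saurabh~\cite{AFS}.
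Closest to our work are the polynomial compressions and kernels for
\textsc{Partial Vertex Cover}, that is, for edges of size two, on degenerate and
biclique-free graphs by Panolan and Yaghoubizade~\cite{PY} and by Koana
\emph{et al.}~\cite{KKNS}. For biclique-free set systems, approximate kernels
are known~\cite{Manurangsi}.

Forbidden patterns have been used with success when \emph{all} constraints must
be met. Excluding a semi-ladder gives fixed-parameter algorithms~\cite{FPST} and
a polynomial kernel~\cite{Guillemot}. Cheng, Mock and Rossmanith~\cite{CMR}
recently showed that excluding a co-matching and a double-ladder is enough for a
fixed-parameter algorithm. These conditions do not help with \MC, since the
hard instances of \textsc{Partial Vertex Cover} satisfy all of them.

\paragraph{Our results.}
Our main result, Theorem~\ref{thm:dichotomy}, is a dichotomy for \emph{all}
hereditary classes $\HH$ of hypergraphs. If $\tau$ is bounded on~$\HH$, then
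\WC{} has a polynomial kernel on the $\Delta$-overlays of~$\HH$, for all $c$
and~$\Delta$. If $\tau$ is unbounded, then \MC{} has no polynomial compression
on the $5$-overlays of~$\HH$ unless \collapse.

Most of the work lies in the kernel. A bound on $\tau$ permits arbitrarily
large ladders, co-matchings and bicliques, and there is no host graph in which
to look for a water lily. We prove two Ramsey-type properties of hypergraphs
without long trellises in Section~\ref{sec:trellis}. In
Section~\ref{sec:redundant} we use them to identify redundant vertices by means
of a game with a constant number of rounds, which yields the kernel in
Section~\ref{sec:kernel}. The lower bound follows in Section~\ref{sec:lower}.

In Section~\ref{sec:graphs} we return to graphs, where overlays are not needed.
For every fixed~$r$, Theorem~\ref{thm:graphs} determines the subgraph-closed
classes on which \PD{} and \SD{} have polynomial compressions. These include all
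nowhere dense classes and many somewhere dense ones.

Our kernels are polynomial, with degrees given by Ramsey numbers, so they do not
replace the linear kernels of~\cite{ER} for hard constraints. In our generality
the degree must depend on the class, see Section~\ref{sec:kernel}.

\section{Notation and previous results}\label{sec:prelims}

We write $[n]=\{1,\ldots,n\}$, abbreviate $Y\cup\{a\}$ and $Y\setminus\{a\}$ by
$Y+a$ and $Y-a$, and let $w(D)=\sum_{e\in D}w(e)$. A hypergraph may have repeated
edges. \emph{Deleting} a vertex removes it from the vertex set and from all
edges. A class is \emph{hereditary} if it is closed under deleting vertices,
deleting edges and duplicating edges. None of these operations increases~$\tau$,
and the $\Delta$-overlays of a hereditary class form a hereditary class.

A \emph{polynomial compression} maps an instance, in polynomial time, to an
equivalent instance of size $k^{O(1)}$ of some fixed problem. It is a
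\emph{kernel} if the problem and the input class are preserved.

We use Ramsey's theorem and its bipartite version freely, and call a set
\emph{homogeneous} if all its pairs (or tuples) receive the same colour. We also
use two textbook facts. By the Sauer--Shelah lemma, a hypergraph with $n$
vertices and VC-dimension~$v$ has at most $(n+1)^v$ distinct edges. If a universe
of size at most~$N$ can be covered by $K$ sets from a given family, then the
greedy algorithm covers it with at most $K(1+\ln N)$ sets. Finally, we need the
following two results.

\begin{theorem}[Frank and Tardos~\cite{FT}]\label{thm:ft}
  Given $x\in\mathbb Q^n$ and a positive integer $M$, one can compute in
  polynomial time a vector $\bar x\in\Z^n$ with
  $\|\bar x\|_\infty\leq 2^{4n^3}M^{n(n+2)}$ such that $x\cdot z$ and
  $\bar x\cdot z$ have the same sign for all $z\in\Z^n$ with $\|z\|_1<M$.
\end{theorem}

\begin{theorem}[Cross-composition~\cite{BJK}]\label{thm:bjk}
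  Suppose that any $t$ instances of an $\mathsf{NP}$-hard problem, each of size
  at most~$n$, can be turned in polynomial time into one instance of a
  parametrised problem $\mathcal P$ that has parameter $(n+\log t)^{O(1)}$ and is
  positive if and only if one of the $t$ instances is. Then $\mathcal P$ has no
  polynomial compression unless \collapse.
\end{theorem}

\noindent
As shown in~\cite{BJK}, one may assume that the $t$ instances agree in a
constant number of polynomially bounded quantities, such as the number of
vertices or variables.

\section{Trellises}\label{sec:trellis}

\subsection{Basic properties}

Any $2n$ shattered vertices form a trellis of length~$n$, hence $H$ has
VC-dimension at most $2\tau(H)+1$. Complementing all edges does not change
$\tau$, as one sees by exchanging the roles of $a_i$ and~$y_i$. Copies of one
edge contain no trellis of length three, since $a_2$ lies in $e_{23}$ but not
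in~$e_{12}$.

\begin{lemma}\label{lemma:overlay}
  If $\tau$ is bounded on $\HH$, then it is bounded on the $\Delta$-overlays
  of~$\HH$.
\end{lemma}
\begin{proof}
  At every vertex, number the blocks containing it by $1,\ldots,\Delta$. Given a
  trellis, colour $i<j$ by the numbers that the block of $e_{ij}$ has at $a_i$
  and at~$y_j$. In a homogeneous subsequence, two edges $e_{ij}$ and $e_{i'j'}$
  lie in the same block if $i=i'$ or $j=j'$, so all these edges lie in one
  block. After dropping the first and the last pair, all vertices of the
  subsequence belong to that block and form a trellis in it. Homogeneous
  subsequences thus have bounded length, and Ramsey's theorem applies.
\end{proof}

\noindent
A hypergraph is \emph{laminar} if any two edges are nested or disjoint.

\begin{lemma}\label{lemma:laminar}
  Laminar hypergraphs have trellis number at most three.
\end{lemma}
\begin{proof}
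  Consider a trellis of length four. The vertices $y_2$ and $a_2$ show that
  $e_{12}$ and $e_{23}$ are not nested, so they are disjoint. The edge $e_{13}$
  meets both and therefore contains both. In the same way $e_{24}$ contains
  $e_{23}$ and~$e_{34}$. Now $e_{13}$ and $e_{24}$ intersect, although
  $y_2\in e_{13}\setminus e_{24}$ and $a_3\in e_{24}\setminus e_{13}$.
\end{proof}

\subsection{Saturation and summaries}

For the rest of this section and all of the next, fix constants $\tau,c\geq1$
and a hypergraph $H=(V,E)$ with $\tau(H)\leq\tau$ and demands $d\colon E\to[c]$.
Let
\[
  m:=c(\tau+1).
\]
A set $Y\subseteq V$ \emph{saturates} an edge $e$ if $|Y\cap e|\geq d(e)$, and
$\sat(Y)$ is the set of edges saturated by~$Y$. For $D\subseteq E$ we say that
$A$ \emph{covers $B$ on $D$} if $D\cap\sat(B)\subseteq\sat(A)$. We write $D_{ab}$
for the set of edges that contain the vertex~$a$ but not the vertex~$b$.

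The first lemma is a Helly-type property. Its proof is modelled on the Ramsey
argument for unions of neighbourhoods in~\cite{CMR}.

\begin{lemma}\label{lemma:summary}
  There is a constant $p=p(\tau,c)\geq1$ with the following property. For all
  $D\subseteq E$ and $Y\subseteq V$ there is a set $B\subseteq Y$ with
  $|B|\leq p$ such that every set of at most $m$ vertices that covers $B$ on $D$
  also covers $Y$ on~$D$.
\end{lemma}
\begin{proof}
  Let $B=\{y_1,\ldots,y_n\}$ be an inclusion-minimal subset of $Y$ with the
  stated covering property. We have to bound~$n$. By minimality, for every $i$
  there is a set $A_i$ with $|A_i|\leq m$ that covers $B-y_i$ on~$D$ but does not
  cover~$Y$, and hence does not cover~$B$. Pick an edge $e_i\in D$ that is
  saturated by $B$ but not by~$A_i$. It is not saturated by $B-y_i$, so
  $y_i\in e_i$ and $|B\cap e_i|=d(e_i)\leq c$.

  Keeping a $1/(m+1)$ fraction of the indices, we may assume that all $A_i$ have
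  the same size $m'$. Write $A_i=\{z_i^1,\ldots,z_i^{m'}\}$. Give the pair $i<j$
  colour~$0$ if $y_i\in e_j$. Otherwise $B-y_i$ saturates~$e_j$. Then $A_i$
  saturates $e_j$ while $A_j$ does not, so there is some $q\in[m']$ with
  $z_i^q\in e_j$ and $z_j^q\notin e_j$. Give the pair colour~$q$.

  A homogeneous set of colour $0$ has at most $c$ elements, because the edge
  with the largest index contains all the corresponding vertices~$y_i$. On a
  homogeneous set of colour $q$ the pairs $(z_i^q,y_i)$ form a trellis with
  $e_{ij}=e_j$, so such a set has at most $\tau$ elements. Ramsey's theorem
  bounds~$n$.
\end{proof}

\noindent
We call $B$ a \emph{summary} of $Y$ on~$D$. The second lemma goes in the other
direction and produces small covering sets. It is essential that their size $m$
was fixed before~$p$ and does not depend on it.

\begin{lemma}\label{lemma:cover}
  There is a constant $\ell=\ell(\tau,c)$ with the following property. For all
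  vertices $a_1,\ldots,a_\ell$ and all sets $B_1,\ldots,B_\ell$ of at most $p$
  vertices each, there are $i<j$ and a set $A\subseteq B_i$ with $|A|\leq m$ that
  covers $B_j$ on $D_{a_ia_j}$.
\end{lemma}
\begin{proof}
  Suppose that we have a long sequence for which the conclusion fails. We may
  assume that all $B_i$ have the same size $p'$, say
  $B_i=\{b_i^1,\ldots,b_i^{p'}\}$. For $i<j$, the \emph{type} of an edge
  $e\in D_{a_ia_j}$ is the triple $(S,U,d(e))$ with
  \[
    S=\{q: b_i^q\in e\},\qquad U=\{q: b_j^q\in e\}.
  \]
  Colour $i<j$ by the set of types that occur in $D_{a_ia_j}$. The number of
  colours is bounded in terms of $p$ and~$c$. If $\ell$ is large enough, we can
  therefore pass to $\tau+1$ pairs $(a_i,B_i)$ for which this set is always the
  same set~$\mathcal F$. The failure of the conclusion now reads as follows.
  \begin{quote}
    For every $Q\subseteq[p']$ with $|Q|\leq m$ there is a type
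    $(S,U,\delta)\in\mathcal F$ with $|S\cap Q|<\delta\leq|U|$.
  \end{quote}
  It suffices to find $q_1,\ldots,q_{\tau+1}$ such that for all $i<j$ some type
  in $\mathcal F$ has $q_i\notin S$ and $q_j\in U$. Indeed, the pairs
  $(a_i,b_i^{q_i})$ then form a trellis of length $\tau+1$, a contradiction.

  If some type has $U\not\subseteq S$, let all $q_i$ be the same element of
  $U\setminus S$. So assume that $U\subseteq S$ for all types. We choose
  $q_1,\ldots,q_m$ one by one. Given $Q=\{q_1,\ldots,q_{j-1}\}$, take a type
  $(S_j,U_j,\delta_j)$ as above. Since $|U_j\cap Q|\leq|S_j\cap Q|<|U_j|$, we can
  pick $q_j\in U_j\setminus Q$. Join $i<j$ by an edge if $q_i\in S_j$. Every $j$
  has fewer than $c$ smaller neighbours, so this graph is $c$-colourable and has
  an independent set of size $m/c=\tau+1$. The corresponding subsequence of
  $q_1,\ldots,q_m$ is as required.
\end{proof}

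\section{Finding redundant vertices}\label{sec:redundant}

We keep the constants $m,p,\ell$ and now also fix profits~$u$, weights~$w$ and
an integer $k\geq 1$. For any vertex $a$ and any set $Y\subseteq V$ define
\[
  \gain(a\mid Y):=u(a)+w\big(\{e\in E: a\in e,\ e\notin\sat(Y)\}\big).
\]
If $a\notin Y$, this equals $f(Y+a)-f(Y)$.

\begin{definition}[Redundant vertex]
  Let $C\subseteq V$. A vertex $a\in C$ is \emph{redundant in $C$} if for every
  $Y\subseteq V$ with $|Y|<k$ there is a vertex $b\in C-a$ with
  $\gain(b\mid Y)\geq\gain(a\mid Y)$.
\end{definition}

\noindent
The following lemma takes the place that water lilies have in~\cite{ER}. Let
\[
  K:=(k+1)^p,\qquad L:=(4\ell K)^2,\qquad N:=(4L)^\ell .
\]
Then $N$ is polynomial in~$k$. From
$\ln N=2\ell\ln(8\ell K)\leq 2\ell(8\ell K-1)$ we obtain $K(1+\ln N)\leq L$.

\begin{lemma}\label{lemma:redundant}
  Every set $C$ of $N$ vertices contains a redundant vertex, and such a vertex
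  can be found in polynomial time.
\end{lemma}

\noindent
The idea is as follows. Suppose that $a$ beats $b$ in a context $Y_a$ and that
$b$ beats $a$ in a context~$Y_b$. Then some edge of $D_{ab}$ is saturated by
$Y_b$ but not by~$Y_a$, or the same holds with $a$ and $b$ exchanged. Many such
edges would assemble into a trellis. However, we cannot search through all
contexts in polynomial time. We therefore only ask each vertex to answer a
constant number of questions about its context consistently, in the manner of
local consistency algorithms for constraint satisfaction. A vertex that has a
context can do so, and we show that not all $N$ vertices can.

\begin{proof}
  For distinct $a,b\in C$ let
  \[
    \gamma_{ab}:=\gain(a\mid\emptyset)-\gain(b\mid\emptyset),\qquad
    h_{ab}(Y):=w\big(D_{ab}\cap\sat(Y)\big).
  \]
  Then $\gamma_{ba}=-\gamma_{ab}$, the function $h_{ab}$ is monotone under
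  inclusion, and
  \begin{equation}\label{eq:diff}
    \gain(a\mid Y)-\gain(b\mid Y)=\gamma_{ab}-h_{ab}(Y)+h_{ba}(Y).
  \end{equation}
  Call a vertex set \emph{small} if it has at most $p$ elements. For a small set
  $B$, let $\hat h_{ab}(B)$ be the minimum of $h_{ab}(A)$ over all sets $A$ of at
  most $m$ vertices that cover $B$ on~$D_{ab}$, and let
  $\hat h_{ab}(B)=w(D_{ab})$ if there is no such set. All these values can be
  computed in polynomial time. Two facts follow directly from the definitions.
  \begin{itemize}
    \item[(a)] If $B$ is a summary of $Y$ on $D_{ab}$, then
      $h_{ab}(Y)\leq\hat h_{ab}(B)$.
    \item[(b)] If $h_{ab}(B')<\hat h_{ab}(B)$, then no subset of $B'$ with at
      most $m$ elements covers $B$ on~$D_{ab}$.
  \end{itemize}

  A \emph{pledge} of $a\in C$ is a pair $(b,B)$, where $b\in C-a$ and $B$ is
  small. It should be read as `my context has summary $B$ on $D_{ba}$, and I
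  beat~$b$ in it'. Its \emph{allowance} is
  \[
    \theta_a(b,B):=\gamma_{ab}+\hat h_{ba}(B),
  \]
  and a small set $B'$ \emph{respects} the pledge if $h_{ab}(B')<\theta_a(b,B)$.

  A \emph{position} $(a,\Sigma)$ consists of a vertex $a\in C$ and a sequence
  $\Sigma$ of at most $\ell$ of its pledges. We define \emph{viable} positions by
  downward induction on~$|\Sigma|$. All positions with $|\Sigma|=\ell$ are
  viable. If $|\Sigma|<\ell$, call a pledge $(b,B)$ \emph{admissible} at
  $(a,\Sigma)$ if
  \begin{itemize}
    \item $B$ respects every pledge in $\Sigma$, and
    \item appending $(b,B)$ to $\Sigma$ gives a viable position.
  \end{itemize}
  Run the greedy set cover algorithm on the universe $C-a$, with one set
  $\{b:(b,B)\text{ is admissible}\}$ for every small~$B$. The position is viable
  if the algorithm covers $C-a$ with at most $L$ sets. In that case we fix for
  every $b\in C-a$ one of the selected sets $B$ for which $(b,B)$ is admissible,
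  and call it the \emph{reply} of $a$ to $b$ in this position. Note that a viable
  position has at most $L$ distinct replies.

  Since $p$ and $\ell$ are constants and $N\leq|V|$, there are polynomially many
  positions. All viable positions can thus be determined in polynomial time. We
  output a vertex $a$ for which $(a,\emptyset)$ is not viable. The next two
  claims show that this is correct.

  \begin{claim}
    If $a$ is not redundant in $C$, then $(a,\emptyset)$ is viable.
  \end{claim}
  \begin{proof}
    Choose $Y$ with $|Y|<k$ such that $\gain(a\mid Y)>\gain(b\mid Y)$ for all
    $b\in C-a$. For each such $b$ let $B_b$ be a summary of $Y$ on~$D_{ba}$, and
    call $(b,B_b)$ an \emph{honest} pledge. By \eqref{eq:diff} and~(a), every
    $B'\subseteq Y$ satisfies
    \[
      h_{ab}(B')\leq h_{ab}(Y)<\gamma_{ab}+h_{ba}(Y)\leq\theta_a(b,B_b).
    \]
    Hence every small subset of $Y$ respects every honest pledge.

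    We show by downward induction that $(a,\Sigma)$ is viable whenever $\Sigma$
    consists of honest pledges. This is trivial for $|\Sigma|=\ell$. For
    $|\Sigma|<\ell$, all honest pledges are admissible by the above and the
    induction hypothesis. As $Y$ has at most $K$ small subsets, the set cover
    instance has a solution of size at most~$K$. The greedy algorithm then finds
    one of size at most $K(1+\ln N)\leq L$.
  \end{proof}

  \begin{claim}
    There is a vertex $a\in C$ for which $(a,\emptyset)$ is not viable.
  \end{claim}
  \begin{proof}
    Assume otherwise. We play $\ell$ rounds and construct sets
    $C=C_0\supseteq C_1\supseteq\dots\supseteq C_\ell$ with
    $|C_t|\geq(4L)^{\ell-t}$. After round~$t$, every $a\in C_t$ holds a viable
    position with $t$ pledges. Initially it holds $(a,\emptyset)$.

    Consider round~$t$. For distinct $a,b\in C_{t-1}$ let $B_{ab}$ be the reply of
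    $a$ to $b$ in the current position of~$a$. Draw an arc $a\to b$ if
    \begin{equation}\label{eq:arc}
      \theta_a(b,B_{ab})\leq\hat h_{ab}(B_{ba}).
    \end{equation}
    The difference of the two sides is
    $\gamma_{ab}+\hat h_{ba}(B_{ab})-\hat h_{ab}(B_{ba})$, which changes sign when
    $a$ and $b$ are exchanged. So any two vertices are joined by an arc, and some
    vertex $b_t$ has at least $(|C_{t-1}|-1)/2\geq|C_{t-1}|/4$ in-neighbours. It
    gives the same reply $B_t$ to at least a $1/L$ fraction of them. Let $C_t$ be
    this set of in-neighbours. Every $a\in C_t$ appends the pledge
    $(b_t,B_{ab_t})$ to its position. The pledge is admissible, so the new
    position is viable. This completes the round.

    Now let $s<t$. Since $b_t\in C_s$, in round $s$ there was an arc
    $b_t\to b_s$, the reply of $b_s$ to $b_t$ was $B_s$, and $b_t$ appended a
    pledge $(b_s,B')$. By~\eqref{eq:arc},
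    $\theta_{b_t}(b_s,B')\leq\hat h_{b_tb_s}(B_s)$. The set $B_t$ is a reply of
    $b_t$ in a later round, so it respects this pledge. Therefore
    \[
      h_{b_tb_s}(B_t)<\hat h_{b_tb_s}(B_s).
    \]
    By~(b), no subset of $B_t$ with at most $m$ elements covers $B_s$ on
    $D_{b_tb_s}$. The sequence $(b_\ell,B_\ell),\ldots,(b_1,B_1)$ thus contradicts
    Lemma~\ref{lemma:cover}.
  \end{proof}

  \noindent
  By the second claim the algorithm outputs a vertex, and by the first claim this
  vertex is redundant.
\end{proof}

\section{Kernels for coverage problems}\label{sec:kernel}

\begin{theorem}\label{thm:kernel}
  For every $c$, \WC{} has a polynomial kernel on every hereditary class of
  bounded trellis number. The kernel arises by deleting vertices and edges and
  changing numbers. In particular, the problem can be solved on such a class in
  time $k^{O(k)}+n^{O(1)}$, where $n$ is the input size.
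\end{theorem}
\begin{proof}
  We may assume that $1\leq k\leq|V|$. We first make sure that a vertex is never
  exchanged for one that is already in the solution. Let
  $\Omega:=w(E)+2\max_v|u(v)|+1$. For every vertex $v$, add an edge $\{v\}$ of
  demand $1$ and weight~$\Omega$, and lower $u(v)$ by~$\Omega$. This does not
  change~$f$, and afterwards
  \begin{equation}\label{eq:fresh}
    \gain(b\mid Y)<\gain(a\mid Y)\qquad\text{whenever $b\in Y$ and $a\notin Y$.}
  \end{equation}
  The new hypergraph is a $2$-overlay of the class. By
  Lemma~\ref{lemma:overlay} its trellis number is at most some constant~$\tau$.
  Let $N$ be as in Section~\ref{sec:redundant} and note that $N>k$.

  As long as $|V|\geq N$, apply Lemma~\ref{lemma:redundant} to any set $C$ of $N$
  vertices and delete the resulting vertex~$a$. To see that this is safe,
  consider a set $X\ni a$ of size~$k$ and let $Y=X-a$. Some $b\in C-a$ satisfies
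  $\gain(b\mid Y)\geq\gain(a\mid Y)$, and $b\notin Y$ by~\eqref{eq:fresh}. So
  $Y+b$ is a set of size $k$ that avoids $a$ and has $f(Y+b)\geq f(X)$. The
  deletion preserves~\eqref{eq:fresh}, the bound on the trellis number and the
  value of every set avoiding~$a$.

  Once $|V|<N$, remove the auxiliary edges and restore the profits. Merge edges
  that have the same vertices and the same demand by adding their weights. The
  VC-dimension is at most $2\tau+1$, so at most $cN^{2\tau+1}$ edges remain.
  Finally apply Theorem~\ref{thm:ft} to the vector $x=(u,w,T)$ with
  $M=k+c|E|+2$. For every set $X$ of size $k$, the number $f(X)-T$ has the form
  $x\cdot z$ with $\|z\|_1<M$, so its sign is preserved, as are the signs of the
  weights. The result is an equivalent instance of size $k^{O(1)}$, which can be
  solved by trying all $k$-sets.
\end{proof}

\noindent
The degree of the polynomial must depend on the class. Dell and Marx~\cite{DM}
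showed that for $\Delta\geq3$, finding a perfect matching of size $k$ in a
$\Delta$-uniform hypergraph has no compression of size $O(k^{\Delta-\varepsilon})$
unless \collapse. In dual form this is an instance of \MC{} in which every vertex
lies in $\Delta$ edges, and such hypergraphs have bounded trellis number by
Lemma~\ref{lemma:overlay}.

Lemmas~\ref{lemma:overlay} and~\ref{lemma:laminar} give a first application in
which no sparse graph is involved.

\begin{corollary}
  For all $c$ and $\Delta$, \WC{} has a polynomial kernel on hypergraphs whose
  edges can be partitioned into $\Delta$ families, each of which is laminar or
  consists of the complements of a laminar family.
\end{corollary}

\section{From trellises to lower bounds}\label{sec:lower}

We first turn long trellises into a gadget that compares two choices.

\begin{definition}[Comparator]
  A \emph{comparator} of order $n$ is a hypergraph on $2n$ distinct vertices
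  $a_1,\ldots,a_n,y_1,\ldots,y_n$, together with integers $\xi_i$ and $\eta_j$,
  such that $\{a_i,y_j\}$ meets exactly $\xi_i+\eta_j-R(i,j)$ edges, where
  \[
    R(i,j)\geq0\text{ for all }i,j,\qquad R(i,i)=0,\qquad R(i,j)\geq1\text{ for }i<j.
  \]
\end{definition}

\begin{lemma}\label{lemma:comparator}
  Let $\HH$ be hereditary with unbounded trellis number. For every $n$ one can
  construct, in time polynomial in~$n$, a comparator of order $n$ that belongs
  to~$\HH$ and has $|\xi_i|,|\eta_j|=O(n^2)$.
\end{lemma}
\begin{proof}
  By Ramsey's theorem, $\HH$ contains arbitrarily long trellises in which the
  membership of $a_l$ and of $y_l$ in $e_{ij}$ depends only on the position of
  $l$ relative to $i$ and~$j$. We may also assume that whether $a_i=y_j$ holds
  depends only on the order of $i$ and~$j$. Since the $a_i$ are distinct, the
  $y_j$ are distinct and $a_i\neq y_i$, all vertices are then distinct. Such a
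  trellis is described by six bits: two for each of the cases $l<i$, $i<l<j$ and
  $l>j$. One choice of bits occurs for arbitrarily large lengths. As $\HH$ is
  hereditary, it contains for every $n$ the hypergraph $P_n$ that has just the
  vertices $a_i,y_i$ and the edges $e_{ij}$ and follows this choice. Clearly $P_n$
  can be constructed in polynomial time.

  Let $o(i,j)$ denote the number of edges containing both $a_i$ and $y_j$. The
  pair $\{a_i,y_j\}$ meets $\deg(a_i)+\deg(y_j)-o(i,j)$ edges. It therefore
  suffices to select vertices and edges for which $o(i,j)$ equals a suitable
  $R(i,j)$ plus a function of $i$ plus a function of~$j$. Complementing all edges
  changes $o(i,j)$ only by terms of the last two kinds, so we may just as well
  carry out the selection in the complement.

  Let $(x,z)\in\{0,1\}^2$ indicate whether $a_l$ and $y_l$ lie in $e_{ij}$ for
  $i<l<j$. Exchanging the names $a$ and $y$ and reversing the order yields a
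  trellis with bits $(z,x)$. Exchanging the names and complementing yields a
  trellis with bits $(1-z,1-x)$. This leaves two cases.

  \medskip\noindent\textbf{Case 1:} $(x,z)=(0,0)$.
  In $P_{2n}$ keep the vertices $a_i$ and $y'_j:=y_{n+j}$ for $i,j\in[n]$, and the
  edges $e_{l,n+l'}$ for $1\leq l<l'\leq n$. If such an edge contains $a_i$ and
  $y'_j$, then $i\leq l<l'\leq j$. Conversely, for $i<j$ the edge $e_{i,n+j}$
  contains both. So we can take $R=o$.

  \medskip\noindent\textbf{Case 2:} $(x,z)=(0,1)$.
  In $P_{n+1}$ keep the first $n$ pairs and the edges $e_l:=e_{l,n+1}$. The edge
  $e_l$ contains $a_l$ and no later $a_i$. It omits $y_l$ and contains all later
  $y_j$. Let $(x_0,z_0)$ indicate whether it contains the earlier $a_i$ and the
  earlier~$y_j$.
  \begin{itemize}
    \item If $x_0=0$, then $a_i$ lies only in $e_i$. Hence $o(i,i)=0$ and
      $o(i,j)=1$ for $i<j$, and we take $R=o$.
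    \item If $x_0=1$ and $z_0=0$, then $o(i,j)=|\{l:i\leq l<j\}|$, and we take
      $R=o$.
    \item If $x_0=z_0=1$, then $o(i,j)=|\{l\geq i:l\neq j\}|$. This equals $n-i$
      for $j\geq i$ and $n-i+1$ for $j<i$. We take $R(i,j)=o(i,j)-(n-i)$ and
      reverse the order of the indices.\qedhere
  \end{itemize}
\end{proof}

\noindent
Comparators show, without any assumption from complexity theory, that
Lemma~\ref{lemma:redundant} fails in every hereditary class of unbounded trellis
number. Give all edges weight~$n$ and demand~$1$, and let $u(a_i)=-n\xi_i-i$.
Then $a_j$ is the unique best vertex of $C=\{a_1,\ldots,a_n\}$ in the context
$\{y_j\}$. So $C$ has no redundant vertex, even for $k=2$.

For the lower bound we use comparators to propagate the choice of one out of
many instances. A similar propagation underlies the lower bound of Bonnet
\emph{et al.}~\cite{BKRTW} for \textsc{Dominating Set} on graphs of bounded
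twin-width.

\begin{theorem}\label{thm:dichotomy}
  Let $\HH$ be a hereditary class of hypergraphs.
  \begin{enumerate}
    \item If $\HH$ has bounded trellis number, then for all $c$ and $\Delta$,
      \WC{} has a polynomial kernel on the $\Delta$-overlays of~$\HH$.
    \item Otherwise \MC{} has no polynomial compression on the $5$-overlays
      of~$\HH$, unless \collapse.
  \end{enumerate}
\end{theorem}
\begin{proof}
  The first part follows from Lemma~\ref{lemma:overlay} and
  Theorem~\ref{thm:kernel}. For the second part we apply Theorem~\ref{thm:bjk}.
  Let $\varphi_1,\ldots,\varphi_t$ be \textsc{3-Sat} formulas over the same
  $n\geq3$ variables, with three distinct variables in every clause. Arrange all
  $M=8\binom n3$ possible clauses in a cyclic order and write $\kappa^+$ for the
  successor of~$\kappa$. Fix a comparator of order~$t$ from
  Lemma~\ref{lemma:comparator} and let $Z:=\max_s(\xi_s+\eta_s)\geq0$.

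  The vertices come in $k:=4M$ \emph{groups}. Every possible clause $\kappa$ has a
  group $\{(\kappa,s):s\in[t]\}$ and, for each of its three variables~$x$, a group
  $\{(\kappa,x,0),(\kappa,x,1)\}$. There are four kinds of edges.
  \begin{itemize}
    \item For every $\kappa$ we add a copy of the comparator with
      $a_s=(\kappa,s)$ and $y_s=(\kappa^+,s)$. We also add $Z-\xi_s-\eta_s$ copies
      of the edge $\{(\kappa,s)\}$ for every~$s$.
    \item For every variable $x$ we list the possible clauses in which it occurs.
      For consecutive clauses $\kappa,\kappa'$ of this list we add the
      \emph{consistency edges} $\{(\kappa,x,0),(\kappa',x,1)\}$ and
      $\{(\kappa,x,1),(\kappa',x,0)\}$.
    \item For every $\kappa$ we add a \emph{clause edge}. It consists of the three
      vertices $(\kappa,x,b)$ for which setting $x=b$ satisfies~$\kappa$, and of
      all $(\kappa,s)$ for which $\kappa$ does not occur in~$\varphi_s$.
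    \item We add $W$ copies of every group, where $W$ exceeds the total number of
      edges of the first three kinds.
  \end{itemize}
  Let every comparator be a block, and let every other edge form a block with its
  copies. A vertex $(\kappa,s)$ lies in at most five blocks and a vertex
  $(\kappa,x,b)$ in at most four, so this is a $5$-overlay of~$\HH$. Let $J$ be the
  number of consistency and clause edges and put $T:=kW+MZ+J$.

  A set of $k$ vertices that meets $T$ edges must take exactly one vertex from each
  group. Consider any such transversal and let $(\kappa,s_\kappa)$ be its vertex in
  the first group of~$\kappa$. It meets exactly
  $MZ-\sum_\kappa R(s_\kappa,s_{\kappa^+})$ edges of the first kind. Hence it
  reaches $T$ if and only if all these values of $R$ vanish and it meets all
  consistency and clause edges. The values vanish if and only if all $s_\kappa$
  are equal to one index~$s$, since $R(s_\kappa,s_{\kappa^+})=0$ forces
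  $s_\kappa\geq s_{\kappa^+}$ all around the cycle. The consistency edges are all
  met if and only if every variable receives the same value in all its groups.
  Given both conditions, the clause edges are all met if and only if this
  assignment satisfies~$\varphi_s$.

  So the instance is positive if and only if some $\varphi_s$ is satisfiable. The
  construction takes polynomial time and $k=O(n^3)$.
\end{proof}

\section{Domination in graph classes}\label{sec:graphs}

Fix $r\geq1$. The \emph{ball hypergraph} $H_r(G)$ of a graph $G$ has vertex set
$V(G)$ and an edge $N^r[v]$ for every vertex~$v$.

\begin{definition}[$r$-thin]
  An \emph{$r$-short $K_{b,b}$} is a graph obtained from $K_{b,b}$ by replacing its
  edges with internally disjoint paths of length at most~$2r$. A graph class is
  \emph{$r$-thin} if, for some~$b$, none of its members contains an $r$-short
  $K_{b,b}$ as a subgraph.
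\end{definition}

\noindent
A class is nowhere dense~\cite{Sparsity} if and only if it is $r$-thin for
every~$r$. For a single $r$ the condition is much weaker. For example, the
graphs obtained by replacing all edges of arbitrary graphs with paths of length
$2r+1$ form an $r$-thin class.

\begin{lemma}\label{lemma:balls}
  If $\G$ is $r$-thin, then $\tau(H_r(G))$ is bounded for $G\in\G$.
\end{lemma}
\begin{proof}
  Let $b\geq2$. We show that a sufficiently long trellis in $H_r(G)$ yields an
  $r$-short $K_{b,b}$ in~$G$. Write $e_{ij}=N^r[v_{ij}]$. For $i<j$ fix vertices
  $x_0(i,j),\ldots,x_{2r}(i,j)$ such that consecutive ones are equal or adjacent
  and
  \[
    x_0(i,j)=a_i,\qquad x_r(i,j)=v_{ij},\qquad x_{2r}(i,j)=y_j.
  \]
  By Ramsey's theorem we can pass to a subsequence of length $4b+1$ in which the
  truth of $x_p(i,j)=x_q(i',j')$ depends only on $p$, $q$ and the order type of
  $(i,j,i',j')$. Call a position $p$ \emph{left} if $x_p(i,j)$ does not depend
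  on~$j$, and \emph{right} if it does not depend on~$i$. Position $0$ is left and
  position $2r$ is right.

  No position $p$ is both left and right. Otherwise $x_p(1,2)=x_p(2,3)$. For
  $p\leq r$ this gives a walk of length at most $(r-p)+p$ from $v_{12}$ to $a_2$,
  although $a_2\notin e_{12}$. For $p\geq r$ it gives a walk of length at most
  $(p-r)+(2r-p)$ from $v_{23}$ to $y_2$, although $y_2\notin e_{23}$.

  Let $I=\{2,4,\ldots,2b\}$ and $J=\{2b+2,2b+4,\ldots,4b\}$.
  \begin{claim}
    Let $x_p(i,j)=x_q(i',j')$ with $i,i'\in I$ and $j,j'\in J$. If $j\neq j'$,
    then $p$ is left. If $i\neq i'$, then $p$ is right.
  \end{claim}
  \begin{proof}
    If $j\neq j'$, then replacing $j$ by $j+1$ preserves the order type. Hence
    $x_p(i,j+1)=x_q(i',j')=x_p(i,j)$, and $p$ is left by homogeneity. The second
    statement follows in the same way with $i+1$ in place of~$i$.
  \end{proof}

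  \noindent
  Let $p$ be the last left position and $q$ the first right position after~$p$.
  For $i\in I$ and $j\in J$ let $\alpha_i:=x_p(i,j)$ and $\beta_j:=x_q(i,j)$, which
  is well defined. As $p$ is not right and $q$ is not left, the claim shows that
  these $2b$ vertices are distinct. A position $s$ with $p<s<q$ is neither left
  nor right. By the claim, $x_s(i,j)$ then does not occur in the sequence of any
  other pair from $I\times J$. In particular it is none of the $2b$ vertices above,
  since each of those occurs for at least two pairs. The walks
  $x_p(i,j),\ldots,x_q(i,j)$ therefore contain internally disjoint paths of length
  at most $2r$ from every $\alpha_i$ to every~$\beta_j$.
\end{proof}

\noindent
The lower bound below starts from the vertex--edge incidence construction that
Joret and Vetta~\cite{JV} used for \textsc{Partial Vertex Cover} on bipartite
graphs. We combine it with binary instance identifiers as in~\cite{DLS}.

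\begin{theorem}\label{thm:graphs}
  Let $r\geq1$ and let $\G$ be a class of graphs closed under taking subgraphs.
  \begin{enumerate}
    \item If $\G$ is $r$-thin, then \PD{} and, for every $c$, \SD{} have
      polynomial compressions on~$\G$ and can be solved in time
      $k^{O(k)}+n^{O(1)}$.
    \item Otherwise \PD{} has no polynomial compression on~$\G$, unless \collapse.
  \end{enumerate}
\end{theorem}
\begin{proof}
  \PD{} is \MC{} on $H_r(G)$. For \SD{} we use the identities
  \[
    \max\{0,\lambda-x\}=\lambda-\min\{x,\lambda\},\qquad
    \max\{0,x-\mu\}=x-\min\{x,\mu\}
  \]
  with $x=|N^r[v]\cap X|$. They express the objective, up to an additive constant,
  as an instance of \WC{} with at most two copies of every ball; the linear terms
  become part of the profits. The first part now follows from
  Lemma~\ref{lemma:balls} and Theorem~\ref{thm:kernel}.

  Suppose that $\G$ is not $r$-thin. By the bipartite Ramsey theorem there is a
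  length $\Lambda_0\leq2r$ such that $\G$ contains every biclique with all edges
  replaced by paths of length exactly~$\Lambda_0$. The same then holds for all
  multiples of $\Lambda_0$, because a uniformly subdivided biclique is a subgraph
  of a larger biclique. Choose a multiple $\Lambda$ with $r<\Lambda\leq2r$. Then
  $\G$ contains every graph that arises from a bipartite graph by replacing all
  edges with paths of length~$\Lambda$ and attaching pendant paths of length at
  most~$r$ to the original vertices. Let $\omega:=2r-\Lambda+1\geq1$.

  We apply Theorem~\ref{thm:bjk} to instances $(G_1,q),\ldots,(G_t,q)$ of
  \textsc{Clique}, all with vertex set $[n]$ and $2\leq q\leq n$. Let
  $\beta:=\lceil\log_2t\rceil$ and give the instances distinct binary strings of
  length~$\beta$. Put
  \[
    Q:=q+(q+1)\beta,\qquad M:=2Q+1 .
  \]
  We first build a bipartite graph $\Gamma$ with sides $A$ and~$B$. The side $B$
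  consists of $[n]$ and of $2\beta$ \emph{bundles} of $q+1$ vertices, one bundle for
  each value of each bit. For every $s$ and every edge $vv'$ of $G_s$, the side $A$
  has $M$ vertices. They are adjacent to $v$, to $v'$ and to all vertices in the
  $\beta$ bundles that spell the string of~$G_s$. Let
  $k:=|B|-Q+M\binom q2$, which is polynomial in $n+\log t$. For
  $X\subseteq A\cup B$ define
  \[
    \cost(X):=|B\setminus X|+\omega\,|E(\Gamma[X])| .
  \]

  \begin{claim}
    Some set $X$ of size $k$ has cost at most $Q$ if and only if some $G_s$ has a
    clique of size~$q$.
  \end{claim}
  \begin{proof}
    Given a clique in $G_s$, let $S$ consist of the clique and the bundles
    of~$G_s$, so that $|S|=Q$. Then $B\setminus S$ together with the
    $M\binom q2$ vertices of $A$ that represent the clique edges is an independent
    set of size $k$ and cost~$Q$.

    Conversely, let $|X|=k$ and $\cost(X)\leq Q$, and put $S:=B\setminus X$. The set
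    $X$ has at least $M\binom q2-Q$ vertices in~$A$, and at most $Q$ of them have a
    neighbour in~$X$. So more than $M\big(\binom q2-1\big)$ vertices of $A$ have all
    their neighbours in~$S$, and they represent at least $\binom q2$ edges. As
    $|S|\leq Q<(q+1)(\beta+1)$, the set $S$ contains at most $\beta$ whole bundles.
    Hence all these edges come from the same graph~$G_s$, and $S$ contains at most
    $q$ vertices of~$[n]$. These vertices form a clique of size $q$ in~$G_s$.
  \end{proof}

  \noindent
  To obtain $G\in\G$, replace every edge of $\Gamma$ by a path of length~$\Lambda$.
  Attach leaves to the vertices of $A\cup B$ so that, for some $Z_0$, the $r$-balls
  around vertices of $A$ have size $Z_0$ and those around vertices of $B$ have size
  $Z_0+1$. Let $n_0$ be the number of vertices at this point. Now attach
  $P:=n_0+r+k+1$ pendant paths of length $r$ to every vertex of $A\cup B$, and let
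  $Z:=Z_0+rP$.

  The $r$-balls around two vertices of $A\cup B$ share $\omega$ vertices if the two
  are adjacent in~$\Gamma$, and are disjoint otherwise. No vertex lies in three of
  these balls. Every set $X\subseteq A\cup B$ of size $k$ therefore satisfies
  \[
    |N^r[X]|=kZ+|B|-\cost(X).
  \]
  Consider a vertex $x\notin A\cup B$. It has distance less than $r$ from at most two
  vertices of $A\cup B$. If there are two, the distances add up to $\Lambda>r$. In
  either case $N^r[x]$ contains at most $(r-1)P+r$ vertices of the pendant paths
  attached last, so $|N^r[x]|\leq(r-1)P+r+n_0<Z-k$. A set of size $k$ that contains
  $x$ thus dominates fewer than $kZ$ vertices.

  Let $T:=kZ+|B|-Q$ and note that $T\geq kZ$. By the claim, $(G,k,T)$ is a positive
  instance of \PD{} if and only if some $G_s$ has a clique of size~$q$.
\end{proof}

\noindent
The compressions in the first part map into a problem in $\mathsf{NP}$, so they
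become kernels whenever the original problem is $\mathsf{NP}$-hard on~$\G$.
Because of Lemma~\ref{lemma:overlay}, they also survive the combination of
unrelated graphs and radii.

\begin{corollary}
  Fix $r$, $c$, $\Delta$ and an $r$-thin class $\G$. Given $\Delta$ graphs from $\G$
  on a common vertex set, the problem of maximising the sum of $\Delta$
  soft domination objectives, one on each graph, with radius at most~$r$ and
  finite bounds at most~$c$, has a polynomial compression.
\end{corollary}

\noindent
The union of the graphs need not be $r$-thin here. Already the union of two star
forests can be an arbitrarily large biclique with every edge subdivided once.

\section{Conclusion}

We showed that one parameter, the trellis number, decides whether coverage
problems have polynomial kernels on the overlays of a hereditary class. For
partial domination on subgraph-closed classes this led to an exact boundary at
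every radius. One problem from~\cite{ER} lies outside our positive results: for
$r\geq2$, the punctured balls $N^r[v]\setminus\{v\}$ used in total domination
contain long trellises already in subdivided stars.

Three questions remain. Our demands are bounded by a constant; does
Theorem~\ref{thm:kernel} hold for arbitrary concave functions? The degree of our
kernel is a Ramsey number; can it be made polynomial in $\tau$ and~$c$? Finally,
for which hereditary classes of unbounded trellis number is \MC{} still
fixed-parameter tractable on all $\Delta$-overlays?

\end{document}
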